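\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\NSW}{\mathrm{NSW}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Alg}{\textsc{TwoValueApprox}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\title{Nash Social Welfare in 2-Value Instances:\\ A Proof with a Single Price}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the allocation of indivisible goods to agents with additive valuations in which every good is worth either $p$ or $q$, for integers $0<p<q$. Akrami et al.\ proved that a greedy algorithm maximizes the Nash social welfare in polynomial time if $p$ divides $q$. We give a short, self-contained proof of their theorem. When all goods are charged one common price, the logarithmic value of a bundle minus its cost is bounded by a concave function of its number of big goods. The algorithm attains the resulting upper bound, so no structural information about optimal allocations is needed.

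For general $p$ and $q$, the same price shows that the worst-case approximation ratio of the algorithm is exactly $2\sqrt3-\sqrt6\approx1.0146$. Akrami et al.\ had bounded it by $1.0345$.
\end{abstract}

\section{Introduction}

The Nash social welfare is one of the standard objectives in the fair division of indivisible goods. For additive valuations, its maximizers are Pareto-optimal and envy-free up to one good~\cite{CKM}, but the maximization problem is \textsf{APX}-hard~\cite{Lee}. This motivates the search for classes of valuations that admit efficient exact algorithms.

Formally, $m$ goods are to be partitioned into bundles $A=(A_1,\dots,A_n)$ for $n$ agents with additive valuations $v_1,\dots,v_n$, so as to maximize
\[
  \NSW(A)=\Big(\prod_{i=1}^n v_i(A_i)\Big)^{1/n}.
\]
In a \emph{2-value instance}, each agent values each good at $p$ or $q$. The main theorem of Akrami, Ray Chaudhury, Hoefer, Mehlhorn, Schmalhofer, Shahkarami, Varricchio, Vermande, and van Wijland~\cite{Source} states that their algorithm \Alg\ solves such instances optimally in polynomial time when $p$ divides $q$.

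\paragraph{Contribution and Results.}
We give a new proof of this theorem (Theorem~\ref{thm:main}), for the same algorithm and with arbitrary tie-breaking. The algorithm reaches an allocation that satisfies three simple conditions in terms of one number $t$ (Lemma~\ref{lem:run}). We charge $\ln(1+1/t)$ for every good. Since all allocations pay the same total, a bound for a single bundle gives a bound on the $\NSW$ of every allocation. The three conditions say that this bound is attained (Proposition~\ref{prop:certificate}).

The proof never selects an optimal allocation or exchanges goods within one, and it does not have to determine how many goods an optimal allocation assigns at the lower value. These steps make up most of the earlier proofs. Our only other ingredient is a standard fact about binary valuations, whose proof we include (Lemma~\ref{lem:binary}).

Section~\ref{sec:approx} is not needed for the main theorem. There we apply the same argument to arbitrary $p$ and $q$, and find that the approximation ratio of the algorithm is exactly $2\sqrt3-\sqrt6<1.01462$. This answers a question from~\cite{Source}, where the ratio was placed between $1.01418$ and $1.0345$.

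\subsection{Related Work}

The proof in~\cite{Source} picks an optimal allocation by a hierarchy of closeness criteria, classifies the paths of a transformation graph, and follows the algorithm against that allocation round by round. A second proof appears in the precursor~\cite{Precursor}, which also reports independent work of Garg and Murhekar, and in the journal version~\cite{Journal}. It uses alternating path decompositions to show that some optimal allocation spreads its big goods as evenly as their number permits, and then argues that the algorithm finds the right number. Cousins, Viswanathan, and Zick~\cite{CVZ} extend the result to bivalued submodular valuations and further objectives, with a different algorithm and an analysis by path augmentation. The problem remains tractable if $q/p$ is a half-integer and is \textsf{NP}-hard for all other non-integral ratios~\cite{Source,Journal}. Mehlhorn~\cite{Mehlhorn} simplified the half-integer proof for allocations that assign every good at its highest value, again by comparison with a closest optimum.

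Several ingredients below are known. Lemma~\ref{lem:binary} is a form of the optimality criterion for semi-matchings of Harvey et al.~\cite{HLLT}, and of Lorenz domination for dichotomous valuations~\cite{BEF}. The invariants in Lemma~\ref{lem:run} adapt those of~\cite[Lemma~3]{Source}, and the threshold for a profitable move also occurs in that paper. Pricing a constraint is ordinary Lagrangian relaxation, and market prices underlie the approximation algorithms in~\cite{BKVprices,GM}. In their work on maximin shares, Lin and Zhou~\cite{LZ} use a related convexity property: the number of goods needed to reach a target value is convex in the number of big ones. What we add is the observation that one explicit price certifies exact optimality for the $\NSW$.

\section{Preliminaries}

As in~\cite{Source}, we assume $m\ge n$ and $0<p<q$. We scale the two values to $1$ and $r=q/p$. A good is \emph{big} for agent $i$ if she values it at $r$, and \emph{small} for her otherwise. Let $B_i$ be her set of big goods, and let $B=\bigcup_i B_i$. For an allocation $A$ we write
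\[
  a_i=|A_i\cap B_i|,\qquad s_i=|A_i\setminus B_i|,\qquad u_i=v_i(A_i)=ra_i+s_i .
\]
We use the customary convention for zero values: allocations are compared first by the number of agents with positive value, and then by the product of the positive values.\footnote{In~\cite{Source} this convention is stated for phase~1 of the algorithm. It is also needed in phase~3, because no single move makes the $\NSW$ positive while two bundles are empty.} We set $\ln0=-\infty$. A function on $\NN_0$ is \emph{concave} if its increments are non-increasing.

\paragraph{The Dichotomous Instance.}
A \emph{non-wasteful} allocation distributes only the goods of $B$, each to an agent for whom it is big. Let $O$ be a best non-wasteful allocation, and let $b_i=|O_i|$. Draw an arc from agent $i$ to agent $j$ if $O_i$ contains a good that is big for $j$. Passing goods along a path from $i$ to $j$ lowers $b_i$ by one, raises $b_j$ by one, and preserves all other bundle sizes. This is an improvement if $b_i\ge b_j+2$. Hence
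\begin{equation}\label{eq:path}
  b_i\le b_j+1\qquad\text{whenever $j$ is reachable from $i$.}
\end{equation}

\begin{lemma}\label{lem:binary}
Let $H:\NN_0\to\RR$ be non-decreasing and concave. For every allocation $X$, the numbers $x_i=|X_i\cap B_i|$ satisfy $\sum_i H(x_i)\le\sum_i H(b_i)$.
\end{lemma}

\begin{proof}
On $\{0,\dots,m\}$, the function $H$ is a constant plus a non-negative combination of the functions $\min(\cdot,c)$ for $c=1,\dots,m$. So it suffices to treat one of these. Let $R$ consist of the agents with $b_i>c$ and all agents reachable from them. Then $b_i\le c$ outside $R$, and $b_i\ge c$ in $R$ by~\eqref{eq:path}. No arc leaves $R$, so in $O$ the agents outside $R$ hold every good that is big for one of them. Therefore
\[
  \sum_i\min(x_i,c)\;\le\; c|R|+\sum_{i\notin R}x_i\;\le\; c|R|+\sum_{i\notin R}b_i\;=\;\sum_i\min(b_i,c).\qedhere
\]
\end{proof}

\section{Optimality of the Algorithm when $p$ Divides $q$}\label{sec:exact}

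Algorithm \Alg\ of~\cite{Source} has three phases. All ties are broken arbitrarily.
\begin{description}
\item[Phase 1.] Compute a best non-wasteful allocation $O$.
\item[Phase 2.] Hand out the goods outside $B$ one at a time, each to an agent of currently minimum value.
\item[Phase 3.] Pick an agent $i$ of maximum value and an agent $j$ of minimum value. If moving some good from $i$ to $j$ strictly improves the allocation, make such a move and repeat. Otherwise, stop.
\end{description}

\paragraph{Running Time.}
Phase~1 is known to take polynomial time~\cite{BKVgreedy}. To see this directly, start with any non-wasteful allocation and pass goods along paths that violate~\eqref{eq:path}. Each step lowers $\sum_i b_i^2$, so there are at most $m^2$ steps. The proof of Lemma~\ref{lem:binary} applies to the result, as it uses only~\eqref{eq:path}. Taking $H(x)=\ln x$ for $x\ge1$ and $H(0)$ sufficiently negative shows that the result is a best non-wasteful allocation.

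Phase~2 has at most $m$ steps. We show next that phase~3 quickly reaches an allocation of the following kind.

\begin{definition}
For $t\ge1$, an allocation $A$ is \emph{$t$-balanced} if every agent $i$ satisfies
\[
  \textup{(B1)}\ \ u_i\ge t,\qquad
  \textup{(B2)}\ \ u_i\le t+1\ \text{ or }\ s_i=0,\qquad
  \textup{(B3)}\ \ \min(b_i,t)\le a_i\le t+1 .
\]
\end{definition}

\begin{lemma}\label{lem:run}
For every $r>1$, phase~3 reaches a $t$-balanced allocation within $m$ moves, for some $t\ge1$ of the form $rx+y$ with $x,y\in\NN_0$.
\end{lemma}

\begin{proof}
Call an agent a \emph{donor} once she has given away a good. For the current allocation, let
\[
  k=\max_i a_i,\qquad t=\min\big(\{u_1,\dots,u_n\}\cup\{a_i: i\text{ is a donor}\}\big).
\]
We claim that while $k>t+1$, the algorithm makes a move and maintains two invariants:
\begin{itemize}
\item[(I1)] Every agent with $s_i>0$ has $u_i\le t+1$.
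\item[(I2)] Non-donors have $A_i\cap B_i=O_i$. Donors have $A_i\cap B_i\subseteq O_i$ and $a_i\ge\max(1,k-1)$.
\end{itemize}
Both hold after phase~2, since there are no donors and each small good went to an agent of minimum value.

Suppose $k>t+1$. Every donor has at least $k-1>t$ big goods. So the agent $j$ of minimum value has $u_j=t$ and is not a donor, which gives $b_j=a_j\le t$. The agent $i$ of maximum value has $u_i\ge rk>t+1$. By the invariants, her bundle consists of $k$ goods of $O_i$. Since $b_i\ge k>b_j+1$, all of them are small for $j$ by~\eqref{eq:path}. Moving one of them changes $u_iu_j$ from $rkt$ to $r(k-1)(t+1)$, an increase of $r(k-1-t)>0$. Hence the algorithm makes such a move. Afterwards $j$ has value $t+1$, and $i$ has $k-1>t$ big goods. Thus $t$ does not decrease, $k$ does not increase, and both invariants persist.

Each of these moves lowers $\sum_i a_i$, so $k\le t+1$ holds after at most $m$ moves. Then (B1)--(B3) follow from the invariants and the definition of $t$. Clearly $t$ has the stated form, so either $t\ge1$ or $t=0$. In the latter case some bundle is empty, as donors have $a_i\ge1$. But then (B2) and (B3) allow at most one good per bundle, contradicting $m\ge n$.
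\end{proof}

\paragraph{Optimality.}
We now turn to the main theorem.

\begin{theorem}[Akrami et al.~\cite{Source}]\label{thm:main}
If $p$ divides $q$, then \Alg\ runs in polynomial time and returns an allocation of maximum $\NSW$.
\end{theorem}

It follows from Lemma~\ref{lem:run} and the next proposition.

\begin{proposition}\label{prop:certificate}
If $r$ and $t$ are integers, then every $t$-balanced allocation $A$ has maximum $\NSW$.
\end{proposition}

\begin{proof}
The price of a good will be $\lambda=\ln(t+1)-\ln t$. Define $F$ on $\NN_0$ by capping the increments of the logarithm at $\lambda$:
\[
  F(y)=\begin{cases}\ln t-\lambda(t-y)&\text{if }y\le t,\\ \ln y&\text{if }y\ge t.\end{cases}
\]
Then $F$ is concave and $F(y)\ge\ln y$ on $\NN_0$. Its increments are at most $\lambda$, and they equal $\lambda$ between $0$ and $t+1$.

Since $r$ is an integer, $h(a)=F(ra)-\lambda a$ is a concave function on $\NN_0$. It is maximal at both $t$ and $t+1$, because
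\[
  h(t+1)-h(t)=\ln(r(t+1))-\ln(rt)-\lambda=0 .
\]
Hence $H(a)=h(\min(a,t))$ is non-decreasing and concave, and $h(a)\le H(a)$ with equality for $a\le t+1$. A bundle with $a$ big and $s$ small goods now satisfies
\begin{equation}\label{eq:bundle}
  \ln(ra+s)\;\le\;F(ra+s)\;\le\;F(ra)+\lambda s\;\le\;H(a)+\lambda(a+s).
\end{equation}
For the bundles of $A$, the three inequalities are tight by (B1), (B2), and (B3), respectively. Moreover, (B3) gives $H(a_i)\ge H(\min(b_i,t))=H(b_i)$.

Let $X$ be any allocation, and let $x_i=|X_i\cap B_i|$. Summing~\eqref{eq:bundle} over the agents and applying Lemma~\ref{lem:binary}, we obtain
\begin{align*}
  \sum_i\ln v_i(X_i)\;&\le\;\lambda m+\sum_iH(x_i)\;\le\;\lambda m+\sum_iH(b_i)\\
  &\le\;\lambda m+\sum_iH(a_i)\;=\;\sum_i\ln v_i(A_i).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $r$ is an integer, so is the number $t$ in Lemma~\ref{lem:run}. By Proposition~\ref{prop:certificate}, the allocation is therefore optimal after at most $m$ moves of phase~3. No move can improve it, so the algorithm stops and returns it.
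\end{proof}

\section{Approximation}\label{sec:approx}

For non-integral $r$, a bundle value can lie strictly between $t$ and $t+1$, where the logarithm exceeds its chord. In this section we determine how much is lost as a result. Let $\rho=2\sqrt3-\sqrt6$, so that $\rho^2=6/(3+2\sqrt2)$.

\begin{theorem}\label{thm:approx}
For all $p$ and $q$, the approximation ratio of \Alg\ is at most $\rho<1.01462$. No smaller constant has this property.
\end{theorem}

Let $A$ be the $t$-balanced allocation from Lemma~\ref{lem:run}. Further moves can only increase the $\NSW$, so it suffices to analyze $A$. We keep the price $\lambda=\ln(1+1/t)$ and define
\[
  \sigma(a,s)=\ln(ra+s)-\lambda(a+s),\qquad
  G(b)=\max\{\sigma(a,s): a,s\in\NN_0,\ a\le b\}.
\]
The function $\sigma$ is concave on $\RR_{\ge0}^2$. It increases when small goods are replaced by equally many big ones, so every maximizer has $a=b$ or $s=0$. We also use the concave function $\psi(y)=\ln y-\lambda y$. Since $\psi(t)=\psi(t+1)$, its maximizer $1/\lambda$ lies in $[t,t+1]$.

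\begin{lemma}\label{lem:demand}
Every agent $i$ satisfies $\sigma(a_i,s_i)\ge G(b_i)$.
\end{lemma}

\begin{proof}
We transform any integer pair $(a,s)$ with $a\le b_i$ into $(a_i,s_i)$ without decreasing $\sigma$. If $a>a_i$, then $a-1\ge a_i\ge t$ by (B3). We drop a big good, which lowers the logarithm by at most $\ln\frac{a}{a-1}\le\lambda$. If $a<a_i$, then $a\le t$ by (B3). We replace a small good by a big one if $s>0$. Otherwise we add a big good, which raises the logarithm by at least $\lambda$. By repeating these steps we reach $a=a_i$.

Finally, (B1) gives $\sigma(a_i,s_i+1)\le\sigma(a_i,s_i)$, and (B2) gives $\sigma(a_i,s_i-1)\le\sigma(a_i,s_i)$ if $s_i>0$. So $s_i$ maximizes the concave function $\sigma(a_i,\cdot)$ on $\NN_0$.
\end{proof}

\begin{lemma}\label{lem:envelope}
There is a non-decreasing concave function $H$ on $\NN_0$ with $G\le H\le G+\ln\rho$.
\end{lemma}

\begin{proof}
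We distinguish two cases.

\medskip\noindent\textbf{Case $t\ge3$.}
Let $H(b)$ be the maximum of $\sigma(a,s)$ over all \emph{real} $a\in[0,b]$ and $s\ge0$. Then $H\ge G$ is non-decreasing, and it is concave because $\sigma$ is. Again a maximizer has $a=b$ or $s=0$, and
\[
  \sigma(b,s)=\psi(rb+s)+\lambda(r-1)b,\qquad \sigma(a,0)=\psi(a)+\ln r .
\]
If the remaining coordinate is fractional, then it is interior to its range, so the argument of $\psi$ equals $1/\lambda$. One of the two roundings of this coordinate keeps the argument in $[t,t+1]$. Hence $H-G\le\psi(1/\lambda)-\psi(t)$. This is the largest gap between the logarithm and its chord over $[t,t+1]$ or, after scaling, over $[1,1+1/t]$. It decreases with $t$, and its value at $t=3$ is
\[
  \ln\frac{64}{81\,e\ln(4/3)}<\ln1.011<\ln\rho .
\]

\medskip\noindent\textbf{Case $t<3$.}
The integer $c=\lceil t\rceil$ maximizes $\psi$ on $\NN_0$. Thus $G(0)=\sigma(0,c)$, and $G(b)=\sigma(c,0)$ for all $b\ge c$. For $c=1$, the non-decreasing function $G$ is therefore concave. The same holds for $c=2$, since $G(0)+G(2)\le2\sigma(1,1)\le2G(1)$. In both cases we take $H=G$.

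Now let $c=3$. We set $H(1)=\max\{G(1),\frac12(G(0)+G(2))\}$ and $H=G$ elsewhere. Since $t=rx+y<3$ forces $x+y\le2$, we have $t\le2r$. Adding a small good to a bundle of value at least $t$ does not increase $\sigma$. Together with $\sigma(1,0)\le\sigma(2,0)$, this gives $G(2)=\sigma(2,0)$ and $G(1)=\sigma(1,s)$ for some $s\le2$. Then
\begin{align*}
  G(1)+G(3)&=\sigma(1,s)+\sigma(3,0)\le\sigma(2,\lfloor s/2\rfloor)+\sigma(2,\lceil s/2\rceil)\le2G(2),\\
  G(0)+2G(3)&=\sigma(0,3)+2\sigma(3,0)\le3\sigma(2,1)\le3G(2).
\end{align*}
In the first line, the two pairs of bundles have the same total size and total value, and neither value in the second pair exceeds $3r$. The second line uses concavity of $\sigma$. The two lines give $H(1)+H(3)\le2H(2)$, so $H$ is non-decreasing and concave. Finally, $H(1)\le G(1)+\ln\rho$ follows from
\begin{align*}
  G(0)+G(2)-2G(1)&\le\sigma(0,3)+\sigma(2,0)-\sigma(1,1)-\sigma(1,2)\\
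  &=\ln\frac{6r}{(r+1)(r+2)}=\ln\frac{6}{3+r+2/r}\le2\ln\rho .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Let $X$ be any allocation, and let $x_i=|X_i\cap B_i|$. By Lemmas~\ref{lem:binary}, \ref{lem:demand}, and~\ref{lem:envelope},
\begin{align*}
  \sum_i\ln v_i(X_i)&\le\lambda m+\sum_iH(x_i)\le\lambda m+\sum_iH(b_i)\\
  &\le\lambda m+\sum_i\sigma(a_i,s_i)+n\ln\rho=\sum_i\ln v_i(A_i)+n\ln\rho .
\end{align*}
Hence $\NSW(X)\le\rho\cdot\NSW(A)$.

For the lower bound we take the instance of~\cite[Example~1]{Source} and vary $r$. Two identical agents share two big and three small goods. After phase~2 their values are $r+1$ and $r+2$. Moving a small good swaps these values, and moving a big good yields the product $2(2r+1)<(r+1)(r+2)$, so the algorithm stops. Separating the big goods from the small ones yields the product $6r$. The ratio is thus at least $\sqrt{6r/((r+1)(r+2))}$, which tends to $\rho$ as $r=q/p$ tends to $\sqrt2$.
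\end{proof}

\end{document}
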